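\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\im}{Im}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\DHall}{\mathcal{DH}}
\newcommand{\He}{\mathcal{H}^{\rm e}_{\rm tw}(\mathcal{A})}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bK}{\mathbf{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

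\begin{document}

\title[Hall algebras of root categories via periodic complexes]
{Hall algebras of root categories via\\ periodic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a finitary hereditary abelian category. We give a short proof of
Zhang's theorem that the $2$-periodic extended derived Hall algebra of $\A$ is
associative and isomorphic to the Drinfeld double Hall algebra of $\A$.
Associativity is inherited, by taking homology, from the ordinary Hall algebra
of $2$-periodic complexes. Neither Green's formula nor To\"en's formula is used.
An appendix applies the same argument in period one.
\end{abstract}

\maketitle

\section{Introduction}

Ringel \cite{R} realized the positive part of a quantum group of finite type as
a Hall algebra. The comultiplication of Green \cite{Gr} and the antipode of Xiao
\cite{X} then gave the whole quantum group as a reduced Drinfeld double. One
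would like to read this double directly from the root category $D^b(\A)/[2]$ of
a hereditary abelian category $\A$, but periodic categories fail the finiteness
conditions under which To\"en \cite{T} and Xiao--Xu \cite{XX} constructed
derived Hall algebras.

Bridgeland \cite{Br} worked instead with a localized Hall algebra of
$2$-periodic complexes of projectives, and Yanagida \cite{Y} identified this
algebra with the double. Building on work of Gorsky \cite{Go}, Lu and Peng
\cite{LP} removed the need for projectives by localizing a quotient of the Hall
algebra of all $2$-periodic complexes.

Zhang \cite{Z1} wrote down an algebra $\DHall_2(\A)$ for the root category by
explicit structure constants, and proved that it is associative and isomorphic
to the Drinfeld double Hall algebra $\mathcal D(\A)$. His proof of associativity
expands both triple products by means of To\"en's and Green's formulas, and
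matches two sums over fourteen isomorphism classes. He extended this method to
all periods, and compared the resulting algebras with Bridgeland's, in
\cite{Z2}. Chen, Lu and Ruan \cite{CLR} obtained the double from the root
category by counting triangles with the octahedral axiom. There is also a
Hopf-algebraic approach to products of this shape, through the $\Delta$-Hall
algebras of \cite{CLinR} and the $\imath$Hopf algebras of \cite{CR,CLPRW}.
Applied to Hall algebras, it takes Green's theorem as its input.

In this paper we prove both parts of Zhang's theorem, for every finitary
hereditary $\A$ (Theorems \ref{assoc} and \ref{double}). The only result on Hall
algebras that we quote is the associativity of the Hall algebra of an abelian
category. We use a linear map $\pi$ from the Hall algebra of $2$-periodic
complexes to $\DHall_2(\A)$, which records the homology of a complex and the
class of its boundaries. The point is that $\pi(xy)=\pi(x)\pi(y)$ is easy to
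check when one factor has zero differential, and that this case suffices: for
$a,b,c$ with zero differential,
\[
(\pi(a)\pi(b))\pi(c)=\pi(abc)=\pi(a)(\pi(b)\pi(c)).
\]
No quotient or localization of the Hall algebra of complexes has to be formed.
The commutator relation of the double also becomes transparent, since its two
sides are the same sum over all differentials on one graded object.

The idea of reducing a periodic complex to its homology and boundaries comes
from \cite{Br,Go,LP}, and $\pi$ is modelled on the passage to the semi-derived
Hall algebra in \cite{LP}. Hall algebras of complexes were used by Lin and Peng
\cite{LinP} to reprove Green's formula. Our contribution is the direct argument
of Lemma \ref{key} and Proposition \ref{mult}, which makes those constructions
unnecessary here. The comparison with the double follows the outline of
\cite[Section 4]{Z1}, with all steps proved.

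Section 2 contains the definitions and two elementary reformulations. We prove
associativity in Section 3 and identify the double in Section 4. Section 5 is an
appendix on period one.

Throughout, $k=\mathbb F_q$, $v=\sqrt q$, and algebras are over $\mathbb C$. The
category $\A$ is essentially small, $k$-linear, abelian and hereditary, and its
spaces $\Hom$ and $\Ext^1$ are finite dimensional. We write $\Iso(\A)$ for its
set of isomorphism classes, $\hat M$ for the class of $M$ in the Grothendieck
group $K(\A)$, and $a_M$ for the number of automorphisms of $M$. The Euler form
is $\lr{\hat M,\hat N}=\dim\Hom(M,N)-\dim\Ext^1(M,N)$, and
$(\alpha,\beta)=\lr{\alpha,\beta}+\lr{\beta,\alpha}$. For an extension $\xi$, we
denote its middle term by $E_\xi$, its pushout along $c$ by $c\xi$, and its
pullback along $j$ by $\xi j$.

\section{Preliminaries}

In this section we express the relations of the double and the relevant derived
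Hall numbers as sums over morphisms. We shall use two standard consequences of
$\Ext^2=0$.
\begin{enumerate}
\item[(H1)] If $j:M'\to M$ is a monomorphism and $c:N\to N'$ is an epimorphism,
then the linear map $\Ext^1(M,N)\to\Ext^1(M',N')$, $e\mapsto cej$, is onto. In
particular, all its fibres have the same size.
\item[(H2)] The cone in $D^b(\A)$ of a morphism $g$ of $\A$ is isomorphic to
$\Cok g\oplus(\Ker g)[1]$.
\end{enumerate}
If a vector $x_L$ depends only on the isomorphism class of $L$, we write
\[
x_{M\circ N}=\frac1{|\Ext^1(M,N)|}\sum_{e\in\Ext^1(M,N)}x_{E_e}
\]
for its average over the extensions of $M$ by $N$.

\subsection{Ringel--Hall algebras}

\begin{theorem}[Ringel \cite{R}; see {\cite[Section 2.3]{Br}},
{\cite[Lecture 1]{Sc}}]\label{ringel}
Let $\mathcal E$ be an essentially small abelian category with finite groups
$\Hom$ and $\Ext^1$. On the vector space with basis $\Iso(\mathcal E)$, the
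product
\[
[X]\diamond[Y]=\frac1{|\Hom(X,Y)|}\sum_{\xi\in\Ext^1(X,Y)}[E_\xi]
\]
is associative.
\end{theorem}

Here $\mathcal E$ need not be hereditary. In the basis $[X]/a_X$ the structure
constants count subobjects, and both triple products count two-step filtrations.

The extended Ringel--Hall algebra $\He$ has the basis $u_MK_\alpha$, with
$[M]\in\Iso(\A)$ and $\alpha\in K(\A)$. Its product is $\diamond$ twisted by
$v^{\lr{\hat M,\hat N}}$ and extended by the $K_\alpha$, that is,
\begin{equation}\label{hall}
u_Mu_N=v^{-\lr{\hat M,\hat N}}u_{M\circ N},\quad
K_\alpha K_\beta=K_{\alpha+\beta},\quad
K_\alpha u_M=v^{(\alpha,\hat M)}u_MK_\alpha .
\end{equation}
Let $g^L_{M,N}$ be the number of subobjects of $L$ isomorphic to $N$ with
quotient isomorphic to $M$. Put
\begin{gather*}
\Delta(u_LK_\alpha)=\sum_{[M],[N]}v^{\lr{\hat M,\hat N}}g^L_{M,N}\,
u_MK_{\alpha+\hat N}\otimes u_NK_\alpha,\\
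\varphi(u_MK_\alpha,u_NK_\beta)=\delta_{[M],[N]}\,a_Mv^{(\alpha,\beta)} .
\end{gather*}
The \emph{Drinfeld double Hall algebra} $\mathcal D(\A)$ is the free product of
two copies $\mathcal H^+,\mathcal H^-$ of $\He$, modulo the relations
\begin{equation}\label{comm}
\sum\varphi(a_{(2)},b_{(1)})\,a_{(1)}^+b_{(2)}^-
=\sum\varphi(a_{(1)},b_{(2)})\,b_{(1)}^-a_{(2)}^+
\end{equation}
for $a,b\in\He$, where $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$. The following
form of these relations is known (cf.\ \cite[Section 2]{BP}). Its proof also
shows that the sums in \eqref{comm} are finite even when $\Delta(a)$ is not, so
no completion is needed (cf.\ \cite{BS}).

\begin{lemma}\label{relations}
The relations \eqref{comm} are equivalent to
\begin{equation}\label{D1}
K^+_\alpha K^-_\beta=K^-_\beta K^+_\alpha,\qquad
K^\pm_\alpha u^\mp_M=v^{-(\alpha,\hat M)}u^\mp_MK^\pm_\alpha,
\end{equation}
together with the following relation for all $X,Y\in\A$:
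\begin{equation}\label{D2}
\begin{split}
&\sum_{f:Y\to X}v^{\lr{\widehat{\im f},\hat Y-\hat X}}
K^+_{\widehat{\im f}}\,u^+_{\Cok f}\,u^-_{\Ker f}\\
&\qquad=\sum_{g:X\to Y}v^{\lr{\widehat{\im g},\hat X-\hat Y}}
K^-_{\widehat{\im g}}\,u^-_{\Cok g}\,u^+_{\Ker g}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
There are $g^X_{C,I}\,g^Y_{I,N}\,a_I$ morphisms $Y\to X$ whose kernel, image and
cokernel are isomorphic to $N$, $I$ and $C$. So for $a=u_XK_\alpha$ and
$b=u_YK_\beta$, the relation \eqref{comm} reads
\[
\begin{split}
&\sum_{f:Y\to X}v^{\lr{\hat C,\hat I}+\lr{\hat I,\hat N}+(\alpha,\beta+\hat N)}
u^+_CK^+_{\alpha+\hat I}u^-_NK^-_\beta\\
&\qquad=\sum_{g:X\to Y}v^{\lr{\hat C,\hat I}+\lr{\hat I,\hat N}+(\alpha+\hat N,\beta)}
u^-_CK^-_{\beta+\hat I}u^+_NK^+_\alpha,
\end{split}
\]
where $N,I,C$ belong to the morphism being summed over. The cases $X=Y=0$,
$(X,\beta)=(0,0)$ and $(Y,\alpha)=(0,0)$ are \eqref{D1}. Given \eqref{D1}, move
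$K^\pm_{\hat I}$ to the left and $K^+_\alpha,K^-_\beta$ to the right. The
relation becomes \eqref{D2} multiplied on the right by the invertible element
$v^{(\alpha,\beta)}K^+_\alpha K^-_\beta$.
\end{proof}

\subsection{Derived Hall numbers}

For $X,Y,L\in D^b(\A)$, the (dual) derived Hall number is
\[
H^L_{X,Y}=\frac{|\Hom(X,Y[1])_{L[1]}|}{|\Hom(X,Y)|\,\{X,Y\}},\qquad
\{X,Y\}=\prod_{n>0}|\Hom(X[n],Y)|^{(-1)^n},
\]
where the subscript $L[1]$ selects the morphisms with cone isomorphic to $L[1]$.

\begin{lemma}\label{numbers}
For $A,B,I,J\in\A$ we have
\[
\sum_{[M]\in\Iso(\A)}H^M_{I[1]\oplus A,\,B\oplus J[-1]}\,u_M
=q^{-\lr{\hat A,\hat B}}\sum_{i,p}u_{\Ker p\,\circ\,\Cok i},
\]
where $i$ runs over the monomorphisms $I\to B$ and $p$ over the epimorphisms
$A\to J$.
\end{lemma}

\begin{proof}
Put $X=I[1]\oplus A$ and $Y=B\oplus J[-1]$. For degree reasons $\{X,Y\}=1$,
$\Hom(X,Y)=\Hom(A,B)$, and
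\[
\Hom(X,Y[1])=\Hom(I,B)\oplus\Ext^1(A,B)\oplus\Hom(A,J).
\]
Given $(i,e,p)$ in this space, let $L$ be the complex $I\to E_e\to J$ in degrees
$-1,0,1$ whose maps are induced by $i$ and $p$. It contains $Y$ with quotient
$X$. The connecting morphism is $(i,e,p)$ up to signs of its components, which
can be absorbed by automorphisms of $X$ and $Y$. So the cone of $(i,e,p)$ is
$L[1]$.

The complex $L$ is isomorphic to an object of $\A$ exactly when $i$ is a
monomorphism and $p$ is an epimorphism. That object is then $E_{cej}$, where
$j:\Ker p\to A$ and $c:B\to\Cok i$ are the canonical maps. By (H1), its basis
vectors sum over $e$ to $|\Ext^1(A,B)|\,u_{\Ker p\circ\Cok i}$. Divide by
$|\Hom(A,B)|$.
\end{proof}

\section{Hall algebras for root categories}

In this section we recall Zhang's product and prove that it is associative.

\begin{definition}[{\cite[Section 3]{Z1}}]\label{def}
The \emph{$2$-periodic extended derived Hall algebra} $\DHall_2(\A)$ has the
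basis $K_{\alpha_0}K^*_{\alpha_1}u_{A_0\oplus A_1[1]}$, with
$\alpha_i\in K(\A)$ and $[A_i]\in\Iso(\A)$, and the product
\begin{align*}
&(K_{\alpha_0}K^*_{\alpha_1}u_{A_0\oplus A_1[1]})
(K_{\beta_0}K^*_{\beta_1}u_{B_0\oplus B_1[1]})\\
&=v^{t}\sum_{[I_0],[I_1],[M_0],[M_1]}
v^{\lr{\hat I_1-\hat I_0,\hat A_0-\hat A_1+\hat B_0-\hat B_1}}
\frac{H^{M_0}_{I_0[1]\oplus A_0,B_0\oplus I_1[-1]}
H^{M_1}_{I_1[1]\oplus A_1,B_1\oplus I_0[-1]}}{a_{I_0}a_{I_1}}\\
&\hspace{5cm}\cdot
K_{\alpha_0+\beta_0+\hat I_0}K^*_{\alpha_1+\beta_1+\hat I_1}u_{M_0\oplus M_1[1]}.
\end{align*}
Here all indices run over $\Iso(\A)$, and
$t=(\beta_1-\beta_0,\hat A_0-\hat A_1)+\lr{\hat A_0,\hat B_0}+\lr{\hat A_1,\hat B_1}$.
\end{definition}

We treat the two degrees together. Let $\G=\A\times\A$, and let $*$ be the
involution exchanging the factors. The category $\G$ is finitary and hereditary.
Its Euler form is the sum of the Euler forms of the factors, and is
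$*$-invariant. Hence
\begin{equation}\label{vanish}
\lr{\gamma^*-\gamma,\delta+\delta^*}=0=\lr{\delta+\delta^*,\gamma^*-\gamma}
\qquad(\gamma,\delta\in K(\G)).
\end{equation}
For $A\in\G$ and $\alpha\in K(\G)$, put
\[
\bu_A=u_{A_0\oplus A_1[1]},\qquad \bK_\alpha=K_{\alpha_0}K^*_{\alpha_1},\qquad
w(\alpha,A)=v^{\lr{\alpha^*-\alpha,\hat A}}\bK_\alpha\bu_A .
\]

\begin{proposition}\label{product}
For $\phi:A^*\to B$ write $\iota=\widehat{\im\phi}$. Then
\begin{equation}\label{P1}
\begin{split}
(\bK_\alpha\bu_A)(\bK_\beta\bu_B)
={}&v^{(\beta^*-\beta,\hat A)-\lr{\hat A,\hat B}}\\
&\cdot\sum_{\phi:A^*\to B}v^{\lr{\iota^*-\iota,\hat A+\hat B}}
\bK_{\alpha+\beta+\iota}\,\bu_{\Ker\phi^*\circ\Cok\phi}.
\end{split}
\end{equation}
Equivalently, with
$s=\lr{\alpha-\alpha^*,\hat B}-\lr{\hat A,\beta-\beta^*}-\lr{\hat A,\hat B}$,
\begin{equation}\label{P2}
w(\alpha,A)\,w(\beta,B)=v^{s}\sum_{\phi:A^*\to B}
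w(\alpha+\beta+\iota,\ \Ker\phi^*\circ\Cok\phi).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{numbers} to the two derived Hall numbers in Definition
\ref{def}. This gives the factor $q^{-\lr{\hat A,\hat B}}$ and a sum over pairs
consisting of an epimorphism $A^*\to I$ and a monomorphism $I\to B$, where
$I=(I_0,I_1)$. A morphism $\phi:A^*\to B$ with image isomorphic to $I$ is the
composite of exactly $a_{I_0}a_{I_1}$ such pairs. This proves \eqref{P1}.

Every object $M$ occurring in the term of $\phi$ has class
$\hat A+\hat B-\iota-\iota^*$. By \eqref{vanish}, we get
$w(\gamma,M)=v^{\lr{\gamma^*-\gamma,\hat A+\hat B}}\bK_\gamma\bu_M$ for all
$\gamma$. Substituting this in \eqref{P1} gives \eqref{P2}.
\end{proof}

Let $\C$ be the abelian category of $2$-periodic complexes over $\A$. An object
of $\C$ is an object $X\in\G$ with a morphism $d:X^*\to X$ such that $d^*d=0$.
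We regard $\G$ as the subcategory of complexes with zero differential. The
groups $\Ext^1_\C$ are finite, because there are finitely many underlying
extensions in $\G$ and finitely many differentials on each middle term. By
Theorem \ref{ringel}, the product
\[
[X][Y]=v^{\lr{\hat X,\hat Y}}[X]\diamond[Y]
\]
defines an associative algebra $\mathcal H(\C)$. Here $\diamond$ is taken in
$\C$, while the classes and the Euler form are those of $\G$.

For a complex $X$, put
\[
\sB X=\im d,\qquad \sZ X=\Ker d^*,\qquad \sH X=\sZ X/\sB X,\qquad
\overline X=X/\sB X .
\]
Since $X/\sZ X\cong(\sB X)^*$, writing $\alpha=\widehat{\sB X}$ we have
\begin{equation}\label{classes}
\widehat{\sZ X}=\widehat{\sH X}+\alpha,\qquad
\widehat{\overline X}=\widehat{\sH X}+\alpha^*,\qquad
\hat X=\widehat{\sH X}+\alpha+\alpha^* .
\end{equation}
Let $\xi:0\to Y\to E\to X\to0$ be exact in $\C$. The snake lemma gives a
connecting morphism $\phi=\partial\xi:(\sH X)^*\to\sH Y$, which is natural in
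$X,Y$ and additive in $\xi$. It also gives two exact sequences in $\G$:
\begin{align*}
h(\xi):&\quad 0\to\Cok\phi\to\sH E\to\Ker\phi^*\to0,\\
\overline\xi:&\quad 0\to\overline Y/\im\phi\to\overline E\to\overline X\to0 .
\end{align*}
The second one shows that
\begin{equation}\label{boundaries}
\widehat{\sB E}=\widehat{\sB X}+\widehat{\sB Y}+\widehat{\im\phi}.
\end{equation}
The main step is to show that $h(\xi)$ is equidistributed on each fibre of
$\partial$.

\begin{lemma}\label{key}
Let $X,Y$ be complexes, at least one of which has zero differential. For every
$\phi:(\sH X)^*\to\sH Y$, we have
\[
\frac1{|\Hom_\C(X,Y)|}\sum_{\substack{\xi\in\Ext^1_\C(X,Y)\\ \partial\xi=\phi}}
\bu_{\sH E_\xi}
=q^{-\lr{\widehat{\overline X},\widehat{\sZ Y}}}\,\bu_{\Ker\phi^*\circ\Cok\phi}.
\]
\end{lemma}

\begin{proof}
Passing to the opposite category exchanges $X$ with $Y$, the functor
$\overline{(-)}$ with $\sZ$, and $\Ker\phi^*$ with $\Cok\phi$, and it preserves
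$\sH$. The statement is therefore self-dual, and we may assume $Y\in\G$. Then
$Y=\sZ Y=\sH Y=\overline Y$. The projection $p:X\to\overline X$ is a morphism of
complexes, and it identifies $\Hom_\G(\overline X,Y)$ with $\Hom_\C(X,Y)$.

\smallskip
\emph{Step 1. The map $\epsilon\mapsto\epsilon p$ is an isomorphism
$\Ext^1_\G(\overline X,Y)\to\Ker\partial$.}
By naturality, $\partial(\epsilon p)=0$. If $\partial\xi=0$, the projections
form a morphism of extensions $\xi\to\overline\xi$ which is the identity on $Y$,
so $\xi=\overline\xi p$. If $\xi=\epsilon p$, the canonical morphism
$\xi\to\epsilon$ factors through $\overline\xi$, so $\overline\xi=\epsilon$.
Thus $\xi\mapsto\overline\xi$ is the inverse map.

\smallskip
\emph{Step 2. There is an extension $\xi_0$ with $\partial\xi_0=\phi$.}
The differential of $X$ induces an exact sequence
\[
\eta:\quad 0\to(\sH X)^*\to\overline X{}^{\,*}\to\sB X\to0 .
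\]
By (H1), there is an extension $0\to Y\to E\to X\to0$ in $\G$ whose restriction
to $\sB X$ is $\phi\eta$. Hence there is a morphism
$\sigma:\overline X{}^{\,*}\to E$ which lifts $\overline X{}^{\,*}\to\sB X\subseteq X$
and restricts to $\phi$ on $(\sH X)^*$. Let $d_E$ be the composite
\[
E^*\to X^*\to\overline X{}^{\,*}\xrightarrow{\ \sigma\ }E .
\]
It vanishes on $Y^*$ and induces $d$ on $X$. In particular $\im d_E^*$ maps into
$(\sB X)^*\subseteq X^*$, so $d_Ed_E^*=0$. We obtain an extension of complexes
whose connecting morphism is $\sigma|_{(\sH X)^*}=\phi$.

\smallskip
\emph{Step 3. Equidistribution.}
By Steps 1 and 2, the extensions $\xi=\xi_0+\epsilon p$, with
$\epsilon\in\Ext^1_\G(\overline X,Y)$, list $\partial^{-1}(\phi)$ without
repetition. Let $c:Y\to\Cok\phi$ be the projection, and let $j$ be the inclusion
$\Ker\phi^*\subseteq\sH X\subseteq\overline X$. The canonical morphisms of
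extensions $\xi\to\overline\xi\leftarrow h(\xi)$ give
\[
c\,\xi=\overline\xi p,\qquad h(\xi)=\overline\xi j .
\]
The first equality, applied to $\xi$ and to $\xi_0$, gives
$\overline\xi p=(\overline{\xi_0}+c\epsilon)p$. By Step 1 with $\Cok\phi$ in
place of $Y$, we can cancel $p$. The second equality then yields
\[
h(\xi_0+\epsilon p)=h(\xi_0)+c\epsilon j .
\]
By (H1), the right side takes every value in $\Ext^1_\G(\Ker\phi^*,\Cok\phi)$
equally often. So the sum in the lemma is
$|\Ext^1_\G(\overline X,Y)|\,\bu_{\Ker\phi^*\circ\Cok\phi}$. Dividing by
$|\Hom_\G(\overline X,Y)|$ finishes the proof.
\end{proof}

Define a linear map
\[
\pi:\mathcal H(\C)\longrightarrow\DHall_2(\A),\qquad
[X]\longmapsto w(\widehat{\sB X},\sH X).
\]
Note that $\pi([A])=\bu_A$ for $A\in\G$.

\begin{proposition}\label{mult}
If $X$ or $Y$ has zero differential, then $\pi([X][Y])=\pi([X])\,\pi([Y])$.
\end{proposition}

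\begin{proof}
Put $A=\sH X$, $B=\sH Y$, $\alpha=\widehat{\sB X}$ and $\beta=\widehat{\sB Y}$.
By \eqref{boundaries} and Lemma \ref{key}, $\pi([X][Y])$ is the right side of
\eqref{P2} with $s$ replaced by
\[
s'=\lr{\hat X,\hat Y}-2\lr{\widehat{\overline X},\widehat{\sZ Y}}.
\]
By \eqref{classes}, $s'=\lr{\alpha-\alpha^*-\hat A,\hat B}$ if $\beta=0$, and
$s'=\lr{\hat A,\beta^*-\beta-\hat B}$ if $\alpha=0$. In both cases $s'=s$.
\end{proof}

\begin{theorem}\label{assoc}
The algebra $\DHall_2(\A)$ is associative, with unit $\bu_0$.
\end{theorem}

\begin{proof}
For $A,B,C\in\G$, Proposition \ref{mult} and the associativity of
$\mathcal H(\C)$ give
\[
(\bu_A\bu_B)\bu_C=\pi([A][B])\,\bu_C=\pi([A][B][C])
=\bu_A\,\pi([B][C])=\bu_A(\bu_B\bu_C).
\]
Now insert the $K$-elements. By \eqref{vanish}, every term $\bK_\iota\bu_M$ of
$\bu_A\bu_B$ satisfies $(\gamma^*-\gamma,\hat M)=(\gamma^*-\gamma,\hat A+\hat B)$.
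So by \eqref{P1}, each bracketing of
$(\bK_\alpha\bu_A)(\bK_\beta\bu_B)(\bK_\gamma\bu_C)$ is the corresponding
bracketing of $\bu_A\bu_B\bu_C$ multiplied on the left by
\[
v^{(\beta^*-\beta,\hat A)+(\gamma^*-\gamma,\hat A+\hat B)}\bK_{\alpha+\beta+\gamma}.
\]
That $\bu_0$ is a unit is immediate from \eqref{P1}.
\end{proof}

\section{Realizations of Drinfeld double Hall algebras}

In this section we construct a homomorphism $\mathcal D(\A)\to\DHall_2(\A)$ and
show that it carries a spanning family to a basis. For $M,N\in\A$, write
$u_M=\bu_{(M,0)}$ and $u_{N[1]}=\bu_{(0,N)}$. Two special cases of \eqref{P1} are
\begin{align}
u_Mu_{N[1]}&=\sum_{g:M\to N}v^{\lr{\widehat{\im g},\hat M-\hat N}}
K^*_{\widehat{\im g}}\,u_{\Ker g\oplus(\Cok g)[1]},\label{pm}\\
u_{M[1]}u_N&=\sum_{f:M\to N}v^{\lr{\widehat{\im f},\hat M-\hat N}}
K_{\widehat{\im f}}\,u_{\Cok f\oplus(\Ker f)[1]}.\label{mp}
\end{align}

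\begin{lemma}\label{psi}
There is an algebra homomorphism $\Psi:\mathcal D(\A)\to\DHall_2(\A)$ with
\[
u_M^+\mapsto u_M,\qquad u_M^-\mapsto u_{M[1]},\qquad
K_\alpha^+\mapsto K_\alpha,\qquad K^-_\alpha\mapsto K^*_\alpha .
\]
\end{lemma}

\begin{proof}
Both copies of \eqref{hall}, and the relations \eqref{D1}, are cases of
\eqref{P1} in which $\Hom(A^*,B)=0$. By Lemma \ref{relations}, it remains to
check \eqref{D2}.

Expand its left side by \eqref{pm}. Giving $f:Y\to X$ and a morphism
$\Cok f\to\Ker f$ is the same as giving $f:Y\to X$ and $g:X\to Y$ with $gf=0$
and $fg=0$. Since $\widehat{\Cok f}-\widehat{\Ker f}=\hat X-\hat Y$, the left
side is
\[
\sum_{\substack{f:Y\to X,\ g:X\to Y\\ gf=0,\ fg=0}}
v^{\lr{\widehat{\im g}-\widehat{\im f},\hat X-\hat Y}}
K_{\widehat{\im f}}K^*_{\widehat{\im g}}\,
u_{(\Ker g/\im f)\oplus(\Ker f/\im g)[1]} .
\]
Expanding the right side by \eqref{mp} gives the same sum, with $g$ chosen
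first.
\end{proof}

Put $\ell(M,N)=\dim\End_{D^b(\A)}(N\oplus M[1])$. The next lemma is a form of
the familiar inequality behind PBW bases of Hall algebras (cf.\ \cite{GP} and
\cite[Section 4]{Z1}).

\begin{lemma}\label{drop}
If $g:M\to N$ is nonzero, then $\ell(\Ker g,\Cok g)<\ell(M,N)$.
\end{lemma}

\begin{proof}
Let $S=N\oplus M[1]$, and let $N\to C\to M[1]\to N[1]$ be the triangle given by
$g$. Applying $\Hom(-,C)$ and then $\Hom(S,-)$ gives
\[
\dim\Hom(C,C)\le\dim\Hom(S,C)<\dim\Hom(S,S).
\]
The second inequality is strict because the projection $S\to M[1]$ does not lift
to $C$ when $g\neq0$. Now use (H2).
\end{proof}

\begin{theorem}\label{double}
The map $\Psi:\mathcal D(\A)\to\DHall_2(\A)$ is an isomorphism of algebras.
\end{theorem}

\begin{proof}
Let $V\subseteq\mathcal D(\A)$ be the span of the elements
\begin{equation}\label{span}
K^+_\alpha K^-_\beta u^+_Mu^-_N,\qquad
\alpha,\beta\in K(\A),\quad[M],[N]\in\Iso(\A).
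\end{equation}
By \eqref{hall} and \eqref{D1}, $V=\mathcal H^+\mathcal H^-$, and $V$ is stable
under multiplication by the $K^\pm_\alpha$ on either side. The left side of
\eqref{D2} lies in $V$. On its right side, $g=0$ contributes $u_Y^-u_X^+$, and
all other terms have smaller $\ell$ by Lemma \ref{drop}. Induction on
$\ell(X,Y)$ gives $u^-_Yu^+_X\in V$. Hence
$\mathcal H^-\mathcal H^+\subseteq V$, so $V$ is a subalgebra containing
$\mathcal H^+$ and $\mathcal H^-$. Thus $V=\mathcal D(\A)$.

By \eqref{pm} and Lemma \ref{drop}, $\Psi$ sends the element \eqref{span} to
$K_\alpha K^*_\beta u_{M\oplus N[1]}$ plus a finite combination of basis vectors
$K_{\alpha}K^*_{\beta'}u_{M'\oplus N'[1]}$ with $\ell(M',N')<\ell(M,N)$. As
$\ell$ takes values in the nonnegative integers, these images form a basis of
$\DHall_2(\A)$. So $\Psi$ sends a spanning family to a basis, and is bijective.
\end{proof}

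\section{Appendix: 1-periodic derived Hall algebras}

Zhang \cite[Section 5]{Z1} also defined an algebra $\DHall_1(\A)$, with basis
$u_A$ for $[A]\in\Iso(\A)$ and product
\[
u_Au_B=v^{\lr{\hat A,\hat B}}\sum_{[I],[M]\in\Iso(\A)}
\frac{H^M_{I[1]\oplus A,B\oplus I[-1]}}{a_I}\,u_M .
\]
His theorem on its associativity needs no separate computation.

\begin{theorem}
The algebra $\DHall_1(\A)$ is associative.
\end{theorem}

\begin{proof}
From \eqref{P1} to Theorem \ref{assoc}, we used only that $\G$ is a finitary
hereditary abelian category with an exact $k$-linear involution. Take $\G=\A$
and $*=\mathrm{id}$. Then \eqref{P1} defines an associative algebra in which the
$\bK_\alpha$ are central. Setting them all equal to $1$ leaves the product
\[
u_Au_B=v^{-\lr{\hat A,\hat B}}\sum_{\phi:A\to B}u_{\Ker\phi\circ\Cok\phi}.
\]
By Lemma \ref{numbers} and the count of factorizations in the proof of
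Proposition \ref{product}, this is the product of $\DHall_1(\A)$.
\end{proof}

\end{document}
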